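\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\nin}{\mathrm{in}}
\newcommand{\nout}{\mathrm{out}}

\begin{document}
\title{Local charges of the dynamical spin chains of cyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the translation invariant local conserved charges of the dynamical spin chains given by the one-loop dilatation operator of the $\mathcal N=2$ superconformal $\Z_K$ quiver gauge theories. We treat the full holomorphic sector and its two Temperley--Lieb subsectors, for all $K\geq2$ and all positive couplings. Unless the couplings are equal, every such charge, of any range, is a linear combination of the Hamiltonian and the generators of the global symmetry. Normal ordering shows that a charge is determined by its action on one magnon, and this action is then found from two-magnon eigenfunctions at large complex energy. It follows that away from the orbifold point these Hamiltonians do not come from a regular solution of the dynamical Yang--Baxter equation, and that no perturbative long-range deformation restores the higher charges.
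\end{abstract}

\maketitle

\section{Introduction}

The dynamical Yang--Baxter equation is the algebraic form of the star-triangle relation for face models, see Felder \cite{Feld} and Etingof and Varchenko \cite{EV}. A regular solution with spectral parameter gives a spin chain in which the interaction depends on a height that changes along the chain, and it provides this chain with local conserved charges of increasing range. Conversely, given a Hamiltonian with a height dependent interaction, one would like to know whether it arises in this way.

Such Hamiltonians occur in gauge theory. Minahan and Zarembo \cite{MZ} showed that the planar one-loop dilatation operator on the scalars of $\mathcal N=4$ super Yang--Mills theory is an integrable spin chain, and integrability persists for the $\Z_K$ orbifolds, see Beisert and Roiban \cite{BR}. The orbifolds with $\mathcal N=2$ supersymmetry are quiver theories with $K$ gauge couplings, and they remain conformal when the couplings are made unequal. For $K=2$, Gadde, Pomoni and Rastelli \cite{GPR} found that the magnon $S$-matrix then violates the ordinary Yang--Baxter equation. However, Pomoni, Rabe and Zoubos \cite{PRZ} observed that the chain is dynamical, with the node of the quiver as height, so that the ordinary equation need not be the right test. They raised the possibility of an underlying dynamical $R$-matrix. Since then, hidden groupoid symmetries \cite{BPZZ} and long-range three-magnon eigenfunctions \cite{BNP} have been found. Recently Klabbers, Pomoni, Retore, Ryan and Zoubos \cite{KPRRZ} showed that the Hamiltonian densities of the two-letter sectors generate dynamical Temperley--Lieb algebras, for every $K$. They leave open whether these can be Baxterised. The Baxterisation of Ren \cite{Ren} does not cover them.

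In this paper we show that for unequal couplings these chains have no higher local charges. The Hamiltonian, the numbers of letters and, for $K=2$, the generators of an $SU(2)$ symmetry span all translation invariant conserved charges of finite range (Theorem \ref{thm:main}). Hence the Hamiltonian comes from a regular dynamical $R$-matrix, of difference form or not, precisely at the orbifold point (Theorem \ref{thm:baxter}). This answers the question of dynamical integrability in its usual sense in the negative. We make no claim about charges that are not of finite range.

Rigorous proofs of the absence of local charges go back to Shiraishi \cite{Shir}. They compare the longest operator strings in a commutator. Hokkyo \cite{Hokk} reduced this, for a class of nearest neighbour chains, to the test in range three proposed by Grabowski and Mathieu \cite{GM}, see also \cite{FHC} for chains with three-site interactions. We order the terms of a charge by the number of magnons instead of by length, which allows us to treat all $K$ and all ranges at once. The underlying principle, that higher charges forbid diffraction, is classical, see Kulish \cite{Kuli} and Sutherland \cite{Suth}. For $K=2$ it is known that two-magnon eigenfunctions involve a second pair of momenta \cite{BLS}, \cite{PRZ}. To turn this into a proof we continue the eigenfunctions to large complex energy, where the scattering channels can be separated explicitly. Here we use the description of commuting periodic difference operators by their behaviour at infinity, as in van Moerbeke and Mumford \cite{vMM}. Everything we need from it is proved below.

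In section \ref{sec:chains} we define the chains and their local charges. In section \ref{sec:normal} we introduce normal ordering, and we reduce the problem to charges that preserve the number of each letter and act non-trivially on one magnon. The one-magnon problem is studied in section \ref{sec:one} and the two-magnon problem in section \ref{sec:two}. In section \ref{sec:charges} we combine these results to classify the charges, also for long-range deformations. The consequence for the dynamical Yang--Baxter equation is derived in section \ref{sec:dybe}.

\section{The dynamical spin chains of a cyclic quiver}\label{sec:chains}

In this section we fix the notation and define the Hamiltonians. Throughout, $K\geq2$ is an integer, $\Z_K=\Z/K\Z$, and the couplings $(\kappa_s)_{s\in\Z}$ are positive numbers with $\kappa_{s+K}=\kappa_s$.

\subsection{Paths and local operators}

The alphabet $\A$ is one of $\{X,Y\}$, $\{X,Z\}$ and $\{X,Y,Z\}$. The letters have weights
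\[
\delta(X)=1,\qquad \delta(Y)=-1,\qquad \delta(Z)=0,
\]
and the weight of a word is the sum of the weights of its letters. Let $V$ be the Hilbert space with orthonormal basis $\A$, and let $E_{ab}\in\End(V)$ be the matrix unit sending $b$ to $a$.

A path of length $L$ consists of a word $w_1\cdots w_L$ and heights $s_0,\dots,s_L\in\Z_K$ with $s_j=s_{j-1}+\delta(w_j)$. It is closed if $s_L=s_0$, and then we read the indices modulo $L$. The closed paths form an orthonormal basis of the state space $\Hil_L$.

\begin{defn}
A density of range $k$ is a map $q\colon\Z_K\to\End(V^{\otimes k})$ such that each $q(s)$ preserves the weight modulo $K$. For $L>k$ the operator $q_j$ on $\Hil_L$ applies $q(s_{j-1})$ to the letters $w_j,\dots,w_{j+k-1}$. It adjusts the heights between these letters, and it fixes all other letters and heights. A local operator is a sum $Q=\sum_{j=1}^Lq_j$, with $q$ independent of $L$.
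\end{defn}

We identify local operators that agree for all large $L$. Note that densities acting on disjoint sets of letters commute. We do not require local operators to be self-adjoint or to preserve the number of each letter.

\subsection{The Hamiltonian}

Consider the vectors
\begin{equation}\label{eq:Fterms}
\begin{gathered}
\kappa_s\,Y\otimes X-\kappa_s\,X\otimes Y,\qquad
\kappa_s\,Z\otimes X-\kappa_{s+1}\,X\otimes Z,\\
\kappa_s\,Z\otimes Y-\kappa_{s-1}\,Y\otimes Z .
\end{gathered}
\end{equation}

\begin{defn}
Put $h(s)=\sum_v vv^*$, where $v$ runs over those vectors in \eqref{eq:Fterms} that lie in $V\otimes V$. The Hamiltonian is the local operator $H=\sum_jh_j$. A local charge is a local operator $Q$ with $[H,Q]=0$ on $\Hil_L$ for all large $L$.
\end{defn}

The vectors \eqref{eq:Fterms} are the $F$-term relations of the quiver theory. Up to normalisation, $H$ is its planar one-loop dilatation operator in the holomorphic sector if $\A=\{X,Y,Z\}$, and in the dense and dilute Temperley--Lieb sectors if $\A=\{X,Y\}$ and $\A=\{X,Z\}$, see \cite{GPR}, \cite{PRZ}, \cite{BPZZ}, \cite{KPRRZ}. The sector $\{Y,Z\}$ is obtained from $\{X,Z\}$ by reversing the heights.

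\begin{example}
(i) The numbers of letters $N_a=\sum_j(E_{aa})_j$, $a\in\A$, are local charges. Their sum is $L$.

(ii) Let $K=2$ and $Y\in\A$. Then $S^+=\sum_j(E_{XY})_j$ and $S^-=\sum_j(E_{YX})_j$ are local charges. Indeed, $\kappa_{s+1}=\kappa_{s-1}$, so for the group $SU(2)$ acting on $X$ and $Y$ the first vector in \eqref{eq:Fterms} is invariant and the other two form a doublet.

(iii) At the orbifold point, where all couplings equal $\kappa$, we have $h=\kappa^2(1-\Pi)$ with $\Pi$ the flip. This is the isotropic Heisenberg chain or its $SU(3)$ analogue, which has local charges of every range.
\end{example}

We call the linear combinations of $H$, the $N_a$ and, in case (ii), $S^\pm$ the \emph{elementary} charges.

\section{Normal ordering}\label{sec:normal}

We regard the word $\cdots XXX\cdots$ as a vacuum, and we call the other letters \emph{magnons}. In this section we show that a local charge is essentially determined by its action on states with one magnon.

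A \emph{monomial} is a tensor product $M$ of factors $1$ and $E_{ab}$, $(a,b)\neq(X,X)$, whose first and last factor are not $1$. Let $\nin(M)$ be the number of factors $E_{ab}$ with $b\neq X$, and let $\nout(M)$ be the number with $a\neq X$. The \emph{degree} $(d_Y,d_Z)$ of $M$ is the change it causes in the numbers of letters $Y$ and $Z$, so that $\nout(M)-\nin(M)=d_Y+d_Z$. The monomial preserves the weight modulo $K$ precisely if
\begin{equation}\label{eq:admissible}
2d_Y+d_Z\equiv0\pmod K .
\end{equation}

\begin{lemma}\label{lem:normal}
Every local operator can be written as
\begin{equation}\label{eq:normal}
Q=c_0L+\sum_M\sum_jc_M(s_{j-1})M_j ,
\end{equation}
where $c_0\in\C$, $c_M\colon\Z_K\to\C$, and $M$ runs over finitely many monomials satisfying \eqref{eq:admissible}.
\end{lemma}

\begin{proof}
The operators $1$ and $E_{ab}$, $(a,b)\neq(X,X)$, form a basis of $\End(V)$. Expand the density in their tensor products. Only products satisfying \eqref{eq:admissible} occur, and factors $1$ at the right end can be dropped. If a term with coefficient $c(s_{j-1})$ starts with a factor $1$ at site $j$, we use
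\[
c(s_{j-1})=c(s_j-1)+\sum_{P\neq X}\bigl(c(s_{j-1})-c(s_{j-1}+\delta(P)-1)\bigr)(E_{PP})_j .
\]
This replaces the term by a shorter one and by monomials. Repeating this, we are left with monomials and a sum $\sum_jc(s_j)$. Write $c(s)=c_0+g(s+1)-g(s)$ with $g\colon\Z_K\to\C$. On a closed path
\[
\sum_jc(s_j)=c_0L+\sum_j\bigl(g(s_{j-1}+1)-g(s_j)\bigr).
\]
The $j$-th term on the right vanishes if $w_j=X$, so it is a combination of the monomials $E_{PP}$, $P\neq X$.
\end{proof}

It is convenient to pass to the infinite line. Let $\W$ be the set of words $w=(w_j)_{j\in\Z}$ with finitely many magnons. We give them integer heights by requiring $s_j=j$ for $j\ll0$. For $w,u\in\W$ put
\[
Q(w,u)=\sum_{M}\sum_{j\in\Z}c_M(s_{j-1})\,\langle w,M_ju\rangle .
\]
The sum is finite, since the first factor of $M$ has to sit on a magnon of $u$ or $w$. It is zero unless the heights of $u$ and $w$ agree modulo $K$ far to the right. If they do agree, we can cut both words to a long interval on which they are closed paths, and $Q(w,u)$ is the corresponding matrix element of $Q-c_0L$ on $\Hil_L$. So the matrix $Q(w,u)$ depends linearly on $Q$. The matrix of $H$ has finitely many non-zero entries in each row and column, and for a local charge $HQ=QH$ holds as an identity of matrices indexed by $\W$.

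Since $H$ commutes with $N_Y$ and $N_Z$, the part of \eqref{eq:normal} of a given degree is a local charge whenever $Q$ is. The adjoint of a local charge is again one, and taking adjoints interchanges $\nin$ and $\nout$.

\begin{prop}\label{prop:lowest}
Let $Q$ be a local charge with $c_0=0$, and suppose that the set of monomials with $c_M\neq0$ is non-empty and has constant degree. Let $r$ and $r'$ be the minima of $\nin(M)$ and $\nout(M)$ over this set. Then $Q(w,u)\neq0$ for some $u$ with $r$ magnons, and one of the following holds:
\begin{enumerate}
\item[(i)] $r=r'=1$ and the degree is $(0,0)$;
\item[(ii)] $K=2$ and $\{r,r'\}=\{0,1\}$. The only monomial attaining the minima is then $E_{YX}$ or $E_{XY}$, and its coefficient is constant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ have $r$ magnons. A monomial of $Q$ that does not kill $u$ has $\nin(M)=r$ and acts on all magnons of $u$. If $M_ju=w$, the factors of $M$ different from $1$ sit exactly at the sites where $u$ or $w$ has a magnon. So $M$ and $j$ are determined by $(w,u)$, and $Q(w,u)=c_M(s_{j-1})$. Every value of every $c_M$ with $\nin(M)=r$ occurs in this way. Hence $Q(w,u)\neq0$ for some such $u$. Moreover, $Q(w,u)\neq0$ implies that $w$ has $r'$ magnons and that all magnons of $u$ and $w$ lie in an interval of bounded length.

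Replacing $Q$ by its adjoint if necessary, we assume $r\leq r'$. Then $r'\geq1$. The \emph{span} of a word is the distance between its first and last magnon. Let $w^+$ denote the word $w$ with its last magnon moved one site to the right. Let $m$ be the largest span of a word $w$ such that $Q(w,u)\neq0$ for some $u$ with $r$ magnons.

First let $r=0$. Take a large $L$ divisible by $K$ and a closed vacuum path $\Omega\in\Hil_L$. Then $HQ\Omega=QH\Omega=0$. Since each $h_j$ is positive semidefinite, $h_jQ\Omega=0$ for all $j$. By \eqref{eq:Fterms} the coefficient of $w^+$ in $Q\Omega$ is then a non-zero multiple of the coefficient of $w$. For $r'\geq2$ this contradicts the maximality of $m$. So $r'=1$, and the monomial is $E_{YX}$ or $E_{ZX}$. Now \eqref{eq:admissible} forces $E_{YX}$ and $K=2$. The first vector in \eqref{eq:Fterms} shows that the coefficients of $w$ and $w^+$ are equal. This gives (ii).

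Next let $r\geq1$ and $r'\geq2$. Fix $u$ for which the maximum $m$ is attained. There are finitely many $w$ of span $m$ with $Q(w,u)\neq0$, and we choose one whose last magnon is as far to the right as possible. The word $w^+$ has span $m+1$, so $(QH)(w^+,u)=0$. On the other hand, an off-diagonal entry of $H$ exchanges two neighbouring letters. So there are at most two words $z$ of span at most $m$ with $H(w^+,z)\neq0$. One is $w$. The other is obtained from $w^+$ by moving the first magnon to the right. It has span $m$ and its last magnon lies to the right of that of $w$, so that $Q(z,u)=0$. Hence
\[
(HQ)(w^+,u)=H(w^+,w)\,Q(w,u)\neq0,
\]
which is a contradiction.

This leaves $r=r'=1$. Then the degree is $(0,0)$ or $\pm(1,-1)$, and the latter is excluded by \eqref{eq:admissible}.
\end{proof}

We call a local charge \emph{neutral} if it has an expansion \eqref{eq:normal} with $c_0=0$ in which all monomials have degree $(0,0)$.

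\begin{cor}\label{cor:neutral}
Every local charge is the sum of an elementary charge and a neutral charge. A neutral charge whose matrix vanishes on all words with one magnon is zero.
\end{cor}

\begin{proof}
The term $c_0L$ is elementary. Consider a non-zero part of degree different from $(0,0)$. It is in case (ii) of Proposition \ref{prop:lowest}. After subtracting a multiple of $S^+$ or $S^-$ it is in neither case, so it vanishes. A non-zero neutral charge is in case (i), which gives the second statement.
\end{proof}

\section{Floquet solutions and one-magnon symbols}\label{sec:one}

We label a magnon at site $j$ by the integer height $x=s_{j-1}$ to its left. A word in $\W$ with one magnon $P\in\A\setminus\{X\}$ is determined by its label $x\in\Z$. So a neutral charge $Q$ gives a difference operator $q^P$ on functions $\Z\to\C$, which we call its \emph{symbol}. This operator has finite order and $K$-periodic coefficients.

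Write the first two vectors in \eqref{eq:Fterms} as $\alpha^P_sP\otimes X-\beta^P_sX\otimes P$, so that
\begin{equation}\label{eq:alphabeta}
\alpha^Y_s=\beta^Y_s=\kappa_s,\qquad \alpha^Z_s=\kappa_s,\qquad\beta^Z_s=\kappa_{s+1}.
\end{equation}
Put $t^P_x=\alpha^P_x\beta^P_x$. The product $\tau=t^P_1\cdots t^P_K=\kappa_1^2\cdots\kappa_K^2$ does not depend on $P$. We drop the superscript $P$ when it is clear from the context. The symbol of $H$ is the Jacobi operator $J=D_r+D_l$, where
\begin{equation}\label{eq:DrDl}
\begin{split}
(D_rf)(x)&=\alpha_x^2f(x)-t_xf(x+1),\\
(D_lf)(x)&=\beta_{x-1}^2f(x)-t_{x-1}f(x-1)
\end{split}
\end{equation}
are the contributions of the bonds to the right and to the left of the magnon. The symbol of any neutral charge commutes with $J$.

\begin{lemma}\label{lem:floquet}
For all large $|E|$, $E\in\C$, the equation $Jf=Ef$ has nowhere vanishing solutions $f_\pm(x)=f_\pm(x;E)$ with the following properties.
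\begin{enumerate}
\item[(i)] Uniformly in $x$, as $E\to\infty$,
\[
\frac{f_+(x)}{f_+(x+1)}=-\frac{t_x}{E}+O(E^{-2}),\qquad
\frac{f_-(x+1)}{f_-(x)}=-\frac{t_x}{E}+O(E^{-2}).
\]
\item[(ii)] There are functions $\mu_\pm(E)=E+O(1)$, meromorphic at $\infty$, such that
\[
f_\pm(x+K)=\bigl((-1)^K\tau^{-1}\mu_\pm(E)^K\bigr)^{\pm1}f_\pm(x).
\]
\item[(iii)] Uniformly in $x$,
\begin{align*}
\frac{(D_rf_+)(x)}{f_+(x)}&=E+O(1),&\frac{(D_lf_+)(x)}{f_+(x)}&=\beta_{x-1}^2+O(E^{-1}),\\
\frac{(D_lf_-)(x)}{f_-(x)}&=E+O(1),&\frac{(D_rf_-)(x)}{f_-(x)}&=\alpha_x^2+O(E^{-1}).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon=1/E$ and $v_x=\alpha_x^2+\beta_{x-1}^2$. In terms of $\rho_x=f(x)/f(x+1)$ the equation $Jf=Ef$ reads
\[
\rho_x=\frac{-\varepsilon t_x}{1-\varepsilon v_x+\varepsilon t_{x-1}\rho_{x-1}}.
\]
For $K$-periodic $\rho$ this is a system of $K$ equations. By the implicit function theorem at $\varepsilon=0$, $\rho=0$, it has a holomorphic solution $\rho_x=-\varepsilon t_x+O(\varepsilon^2)$. This defines $f_+$ up to a constant. Similarly, $\sigma_x=f(x+1)/f(x)$ has to satisfy
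\[
\sigma_x=\frac{-\varepsilon t_x}{1-\varepsilon v_{x+1}+\varepsilon t_{x+1}\sigma_{x+1}},
\]
which gives $f_-$. This proves (i). The products of $\rho_x$ and of $\sigma_x$ over a period are holomorphic in $\varepsilon$ and of the form $(-\varepsilon)^K\tau(1+O(\varepsilon))$, and taking $K$-th roots gives (ii). The right column of (iii) follows from (i) and \eqref{eq:DrDl}. The left column then follows from $D_r+D_l=J$.
\end{proof}

\begin{lemma}\label{lem:symbol}
Let $q$ be a difference operator of finite order with $K$-periodic coefficients that commutes with $J$. Then $qf_\pm=q_\pm(E)f_\pm$ for large $|E|$, with scalars $q_\pm(E)$. If $q$ is not a linear combination of $1$ and $J$, then there are $m\geq1$ and $a_\pm\in\C$ such that
\[
q_\pm(E)=a_\pm E^m+O(E^{m-1}),
\]
and such that the rational function
\begin{equation}\label{eq:F}
F(\zeta)=\frac{a_+\zeta^m+a_-}{(1+\zeta)^m}
\end{equation}
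has a pole at $\zeta=-1$.
\end{lemma}

\begin{proof}
The solutions $f_\pm$ span the solution space of $Jf=Ef$, and they have different eigenvalues for the shift by $K$. Since $q$ commutes with $J$ and with this shift, they are eigenfunctions of $q$.

Write $(qf)(x)=\sum_{|n|\leq m}q(x,x+n)f(x+n)$ with $m$ minimal. Evaluating $qf_\pm/f_\pm$ at any $x$ and using Lemma \ref{lem:floquet}(i), we find the stated expansion with
\[
a_+=\frac{(-1)^mq(x,x+m)}{t_x\cdots t_{x+m-1}},\qquad
a_-=\frac{(-1)^mq(x,x-m)}{t_{x-m}\cdots t_{x-1}} .
\]
In particular, these expressions do not depend on $x$. So $q$ is a constant if $m=0$. If $m=1$ and $a_+=a_-$, then $q-a_+J$ is a multiplication operator commuting with $J$, hence a constant. In all other cases $(a_+,a_-)\neq(0,0)$, and $a_+\zeta^m+a_-$ is not a constant multiple of $(1+\zeta)^m$. Then $F$ has a pole at $-1$.
\end{proof}

\section{Two-magnon eigenfunctions}\label{sec:two}

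In this section we show that the action of a charge on two magnons restricts its symbols.

\subsection{The boundary conditions}

A word with a magnon $P$ followed by a magnon $P'$ is determined by their labels $(x_1,x_2)$, which are subject to $x_2\geq x_1+\delta(P)$. Equality holds if the magnons are neighbours, and we call such a point a \emph{boundary point}. There are three invariant sectors, given by the sets of ordered pairs
\[
\Sigma=\{(Y,Y)\},\qquad\Sigma=\{(Z,Z)\},\qquad\Sigma=\{(Y,Z),(Z,Y)\}.
\]
A function on a sector has components $\psi^{PP'}(x_1,x_2)$, $(P,P')\in\Sigma$. A neutral charge $Q$ has finitely many non-zero entries in each row, so it acts on arbitrary functions. It commutes with $H$ and with the shift $T\colon(x_1,x_2)\mapsto(x_1+K,x_2+K)$. Moving one magnon past letters $X$ does not change the label of the other. Therefore
\begin{equation}\label{eq:far}
(Q\psi)^{PP'}=(q^P\otimes1+1\otimes q^{P'})\psi^{PP'}\qquad\text{for $x_2-x_1$ large.}
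\end{equation}
For $Q=H$ this holds at all points except the boundary points. At a boundary point the terms $D_r\otimes1+1\otimes D_l$ have to be replaced by the contribution of the bond between the two magnons.

Now suppose that the components of $\psi$ are defined on all of $\Z^2$ and satisfy the free equation
\begin{equation}\label{eq:free}
(J^P\otimes1+1\otimes J^{P'})\psi^{PP'}=E\psi^{PP'}.
\end{equation}
Put $B\psi^{PP'}(x)=\bigl((D^P_r\otimes1+1\otimes D^{P'}_l)\psi^{PP'}\bigr)(x,x+\delta(P))$. Then the restriction of $\psi$ to the sector satisfies $H\psi=E\psi$ if and only if for all $x$
\begin{equation}\label{eq:bcsame}
B\psi^{PP}(x)=0
\end{equation}
in the first two sectors, and
\begin{equation}\label{eq:bcmixed}
\begin{split}
B\psi^{YZ}(x)&=\kappa_{x-1}^2\psi^{YZ}(x,x-1)-\kappa_x\kappa_{x-1}\psi^{ZY}(x,x),\\
B\psi^{ZY}(x)&=\kappa_x^2\psi^{ZY}(x,x)-\kappa_x\kappa_{x-1}\psi^{YZ}(x,x-1)
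\end{split}
\end{equation}
in the third sector. If $\psi$ is an eigenfunction of $T$, these are $K\#\Sigma$ linear conditions.

\subsection{Separation of the channels}

Fix $\zeta\in\C\setminus\{0\}$ with $\zeta^{2K}\neq1$, and put $\zeta_j=e^{2\pi ij/K}\zeta$. A \emph{channel} is a triple $(P,P',j)$ with $(P,P')\in\Sigma$ and $j\in\Z_K$.

\begin{lemma}\label{lem:energies}
For each channel and all large $|E|$ there are $E_1,E_2\in\C$ with $E_1+E_2=E$ and $\mu^P_+(E_1)=\zeta_j\,\mu^{P'}_-(E_2)$, such that
\[
E_1=\frac{\zeta_j}{1+\zeta_j}E+O(1),\qquad E_2=\frac{1}{1+\zeta_j}E+O(1).
\]
\end{lemma}

\begin{proof}
The functions $\mu^P_+$ and $\mu^{P'}_-$ have inverses $\nu_+$ and $\nu_-$ near $\infty$, both of the form $z+O(1)$. Since $\zeta_j\neq-1$, the function $\nu_+(\zeta_jz)+\nu_-(z)=(1+\zeta_j)z+O(1)$ is also invertible near $\infty$. Choose $z$ such that its value is $E$, and put $E_1=\nu_+(\zeta_jz)$, $E_2=\nu_-(z)$.
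\end{proof}

To a channel we attach two waves,
\begin{equation}\label{eq:waves}
\phi_{+-}=f^P_+(x_1;E_1)f^{P'}_-(x_2;E_2),\qquad
\phi_{-+}=f^{P'}_-(x_1;E_2)f^P_+(x_2;E_1).
\end{equation}
The first is placed in the component $PP'$ and the second in the component $P'P$. Both satisfy \eqref{eq:free}. By Lemma \ref{lem:floquet}(ii) both are eigenfunctions of $T$ with eigenvalue $\zeta^K$, which is the same for all channels. We say that a channel is \emph{closed under scattering} if $a\phi_{+-}+b\phi_{-+}$ satisfies the boundary conditions for some $(a,b)\neq(0,0)$. In that case the ordinary Bethe ansatz works in this channel.

\begin{prop}\label{prop:separate}
Let $Q$ be a neutral charge and let $|E|$ be large. Suppose that the numbers
\[
\theta_{(P,P',j)}=q^P_+(E_1)+q^{P'}_-(E_2),
\]
one for each channel of the sector $\Sigma$, are pairwise distinct. Then at least one channel is closed under scattering.
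\end{prop}

\begin{proof}
There are $n=K\#\Sigma$ channels. For $\xi\in(\C^2)^n$ let $\psi_\xi$ be the linear combination of the $2n$ waves with coefficients $\xi$. Let $\mathcal N$ be the space of those $\xi$ for which $\psi_\xi$ satisfies the boundary conditions. There are $n$ conditions, so $\mathcal N\neq0$. Let $\Theta$ be the operator on $(\C^2)^n$ that multiplies the copy of $\C^2$ belonging to a channel by its number $\theta$. It suffices to show that $\Theta\mathcal N\subset\mathcal N$. Indeed, $\mathcal N$ then contains an eigenvector of $\Theta$, and by assumption an eigenvector lies in a single copy of $\C^2$.

Take $\xi\in\mathcal N$. On the sector, $Q\psi_\xi$ satisfies $H\psi=E\psi$. Put $\chi=Q\psi_\xi-\psi_{\Theta\xi}$. By \eqref{eq:far} and Lemma \ref{lem:symbol}, $\chi$ vanishes for large $x_2-x_1$. Moreover, $\chi$ satisfies \eqref{eq:free} away from the boundary points, and $T\chi=\zeta^K\chi$. Suppose that a component $\chi^{PP'}$ is non-zero, and let $l$ be the largest value of $x_2-x_1$ on its support. The point $(x,x+l+1)$ is not a boundary point, and \eqref{eq:free} at this point gives
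\[
t^P_x\,\chi^{PP'}(x+1,x+l+1)+t^{P'}_{x+l}\,\chi^{PP'}(x,x+l)=0
\]
for all $x$. Iterating this $K$ times, and using that $\tau$ is the same for $P$ and $P'$, we get $\zeta^K=(-1)^K$. This contradicts the choice of $\zeta$. So $\chi=0$. Hence $\psi_{\Theta\xi}$ satisfies $H\psi=E\psi$ on the sector, and $\Theta\xi\in\mathcal N$.
\end{proof}

\subsection{The restrictions on the symbols}

We first apply Proposition \ref{prop:separate} to two equal magnons.

\begin{prop}\label{prop:same}
Assume that the couplings are not all equal. Then the symbol $q^P$ of a neutral charge is a linear combination of $1$ and $J^P$.
\end{prop}

\begin{proof}
Suppose that it is not, and let $F$ be as in Lemma \ref{lem:symbol}. The functions $\zeta\mapsto F(e^{2\pi ij/K}\zeta)$, $j\in\Z_K$, each have exactly one pole, and these poles are distinct. So we can choose $\zeta\neq0$ with $\zeta^{2K}\neq1$ such that the values $F(\zeta_j)$ are pairwise distinct. In the sector $\{(P,P)\}$, Lemmas \ref{lem:symbol} and \ref{lem:energies} give
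\[
\theta_{(P,P,j)}=F(\zeta_j)E^m+O(E^{m-1}).
\]
Hence Proposition \ref{prop:separate} applies for all large $|E|$. There is therefore a fixed channel that is closed under scattering along a sequence $E\to\infty$.

Write $\delta=\delta(P)$, $f_+=f_+(\cdot\,;E_1)$ and $f_-=f_-(\cdot\,;E_2)$. By Lemma \ref{lem:floquet}(iii),
\begin{align*}
B\phi_{+-}(x)&=f_+(x)f_-(x+\delta)\bigl(E+O(1)\bigr),\\
B\phi_{-+}(x)&=f_-(x)f_+(x+\delta)\bigl(\alpha_x^2+\beta_{x+\delta-1}^2+O(E^{-1})\bigr).
\end{align*}
Both are non-zero for large $|E|$. So \eqref{eq:bcsame} says that the ratio $\varrho(x)=B\phi_{-+}(x)/B\phi_{+-}(x)$ does not depend on $x$, for each $E$ in the sequence.

For $P=Z$ we have $\delta=0$, and by \eqref{eq:alphabeta}
\[
E\varrho(x)\longrightarrow2\kappa_x^2 .
\]
So the couplings are equal, contrary to the assumption.

For $P=Y$ we have $\delta=-1$, and Lemma \ref{lem:floquet}(i) gives
\[
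EE_1E_2\,\varrho(x+1)\longrightarrow\kappa_x^4\bigl(\kappa_{x+1}^2+\kappa_{x-1}^2\bigr).
\]
So the right hand side is a constant $c$. Let $\kappa_{\max}$ and $\kappa_{\min}$ be the largest and the smallest coupling. Evaluating at points where these are attained, we find
\[
2\kappa_{\max}^4\kappa_{\min}^2\leq c\leq2\kappa_{\min}^4\kappa_{\max}^2 .
\]
Hence $\kappa_{\max}=\kappa_{\min}$, which is again a contradiction.
\end{proof}

In the holomorphic sector there are two symbols, and they are related by the scattering of two different magnons.

\begin{prop}\label{prop:mixed}
Let $\A=\{X,Y,Z\}$. If a neutral charge has symbols $q^Y=0$ and $q^Z=\gamma J^Z$, then $\gamma=0$.
\end{prop}

\begin{proof}
Suppose that $\gamma\neq0$, and consider the sector $\{(Y,Z),(Z,Y)\}$. By Lemma \ref{lem:energies},
\[
\theta_{(Y,Z,j)}=\frac{\gamma E}{1+\zeta_j}+O(1),\qquad
\theta_{(Z,Y,j)}=\frac{\gamma E}{1+\zeta_j^{-1}}+O(1).
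\]
The $2K$ numbers $\zeta_j^{\pm1}$ are distinct, since $\zeta^{2K}\neq1$. So for every large $|E|$ some channel is closed under scattering, by Proposition \ref{prop:separate}.

Let $\psi\neq0$ be the corresponding function. Each of its two components is a multiple of one wave \eqref{eq:waves}, so it is either zero or nowhere zero. Let $b$ and $b'$ be the values of $B\phi(x)$ divided by the value of $\phi$ at the boundary point, for the waves $\phi$ in the components $YZ$ and $ZY$ respectively. Then \eqref{eq:bcmixed} is a homogeneous system for $\psi^{YZ}(x,x-1)$ and $\psi^{ZY}(x,x)$ with a non-zero solution. Its determinant vanishes, that is,
\begin{equation}\label{eq:det}
(b-\kappa_{x-1}^2)(b'-\kappa_x^2)=\kappa_x^2\kappa_{x-1}^2 .
\end{equation}
By Lemma \ref{lem:floquet}(iii) and \eqref{eq:alphabeta}, in a channel $(Y,Z,j)$ we have
\[
b=E+O(1),\qquad b'=\kappa_x^2+\kappa_{x-1}^2+O(E^{-1}).
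\]
In a channel $(Z,Y,j)$ the same holds with $b$ and $b'$ interchanged. So the left hand side of \eqref{eq:det} is $\kappa_{x-1}^2E+O(1)$ or $\kappa_x^2E+O(1)$, which is impossible for large $|E|$.
\end{proof}

\section{The local charges}\label{sec:charges}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $K\geq2$, let $\A$ be one of $\{X,Y\}$, $\{X,Z\}$, $\{X,Y,Z\}$, and assume that the positive couplings $\kappa_s$ are not all equal. Then every local charge is a linear combination of $H$, the numbers of letters $N_a$, $a\in\A$, and, if $K=2$ and $Y\in\A$, the operators $S^\pm$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:neutral} it suffices to consider a neutral charge $Q$. By Proposition \ref{prop:same} its symbols are $q^P=\gamma_PJ^P+\gamma'_P$ for certain constants. The charge $N_P$ is neutral, with symbol $1$ for the magnon $P$ and $0$ for the other magnon. So we may assume that $\gamma_P'=0$. If $\A$ has three letters, Proposition \ref{prop:mixed} applied to $Q-\gamma_YH$ gives $\gamma_Y=\gamma_Z$. Hence in all cases there is a constant $\gamma$ such that all symbols of the neutral charge $Q-\gamma H$ vanish. By Corollary \ref{cor:neutral}, $Q=\gamma H$.
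\end{proof}

In perturbative gauge theory the range of the interaction grows with the loop order. Theorem \ref{thm:main} also applies to such long-range chains.

\begin{cor}\label{cor:longrange}
Under the assumptions of Theorem \ref{thm:main}, let $H(g)=H+\sum_{n\geq1}g^nH_n$ be a formal power series of local operators. Assume that it commutes with the $N_a$, and with $S^\pm$ if $K=2$ and $Y\in\A$. Let $Q(g)=\sum_{n\geq0}g^nQ_n$ be a formal power series of local operators such that each coefficient of $[H(g),Q(g)]$ vanishes for all large $L$. Then $Q(g)$ is a linear combination over $\C[[g]]$ of $H(g)$ and these symmetry generators.
\end{cor}

\begin{proof}
The constant term $Q_0$ is a local charge of $H$, so it is elementary. Subtract from $Q(g)$ the same linear combination with $H$ replaced by $H(g)$, and divide by $g$. The result again satisfies the hypothesis, and we repeat the argument.
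\end{proof}

\begin{remark}
No bound on the ranges of the $H_n$ and $Q_n$ is needed in Corollary \ref{cor:longrange}. Note also that the couplings need not be generic in Theorem \ref{thm:main}, and that $K$ need not be their smallest period.
\end{remark}

\section{The dynamical Yang--Baxter equation}\label{sec:dybe}

In this section we apply Theorem \ref{thm:main} to the problem of Baxterisation.

\begin{defn}
A regular dynamical $R$-matrix is a family $R(u,v)$ of densities of range $2$, holomorphic near $(u,v)=(0,0)$, which preserves the number of each letter and satisfies $R(u,u)=1$ and
\begin{equation}\label{eq:DYBE}
R_j(u,v)R_{j+1}(u,w)R_j(v,w)=R_{j+1}(v,w)R_j(u,w)R_{j+1}(u,v).
\end{equation}
Its Hamiltonian is the local operator $\sum_je_j$ with $e=\partial_uR(u,0)|_{u=0}$.
\end{defn}

The height on which $R_{j+1}$ depends is that of $R_j$, shifted by the weight of the $j$-th letter. So \eqref{eq:DYBE} is the dynamical Yang--Baxter equation in braid form. We do not assume that $R$ depends on $u-v$ only, or that it lies in the algebra generated by the density of the Hamiltonian.

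The next lemma is the standard construction of the first higher charge, see e.g.\ \cite{GM} for vertex models of difference form. We include the proof, since we need it with heights and without the difference property.

\begin{lemma}\label{lem:Q3}
Let $R$ be a regular dynamical $R$-matrix, write $R(u,0)=1+ue+u^2m+O(u^3)$, and put $G=\sum_je_j$. Then, for large $L$, $G$ commutes with
\[
Q_3=\sum_j\bigl([e_j,e_{j+1}]-e_j^2+2m_j\bigr).
\]
\end{lemma}

\begin{proof}
Put $A=R(u,0)$ and $A'=\partial_vR(u,v)|_{v=0}$. Since $R(u,u)=1$, we can write $A'=-e+un+u^2p+O(u^3)$. Differentiating \eqref{eq:DYBE} with respect to $v$ at $v=w=0$ gives
\[
e_{j+1}A_jA_{j+1}-A_jA_{j+1}e_j=A_j'A_{j+1}-A_jA_{j+1}' .
\]
The coefficient of $u$ shows that $c=n_j+e_j^2$ does not depend on $j$. Choosing $j$ far from $i$, we see that $c$ commutes with each $e_i$. The coefficient of $u^2$ is
\begin{multline*}
e_{j+1}e_je_{j+1}-e_je_{j+1}e_j+[e_{j+1},m_j]+[e_j,m_{j+1}]+e_{j+1}m_{j+1}-m_je_j\\
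-n_je_{j+1}+e_jn_{j+1}=p_j-p_{j+1}.
\end{multline*}
Substituting $n_j=c-e_j^2$ and summing over $j$ gives $U+[G,\sum_jm_j]=0$, where
\[
U=\sum_j\bigl(e_{j+1}e_je_{j+1}-e_je_{j+1}e_j+e_j^2e_{j+1}-e_je_{j+1}^2\bigr).
\]
On the other hand, $[e_{j-1},[e_j,e_{j+1}]]=-[e_{j+1},[e_{j-1},e_j]]$, since $e_{j-1}$ and $e_{j+1}$ commute. Hence
\[
\Bigl[G,\sum_j[e_j,e_{j+1}]\Bigr]=\sum_j\bigl[e_j+e_{j+1},[e_j,e_{j+1}]\bigr]=2U+\Bigl[G,\sum_je_j^2\Bigr].
\]
Together these identities give $[G,Q_3]=0$.
\end{proof}

\begin{thm}\label{thm:baxter}
Let $K\geq2$ and let $\A$ be one of $\{X,Y\}$, $\{X,Z\}$, $\{X,Y,Z\}$. There is a regular dynamical $R$-matrix with Hamiltonian of the form $\gamma H+\sum_a\gamma_aN_a$, $\gamma\neq0$, if and only if all couplings are equal.
\end{thm}

\begin{proof}
If all couplings equal $\kappa$, we take Yang's solution $R(u,v)=1+(u-v)\Pi$. Its Hamiltonian is $L-\kappa^{-2}H$.

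Conversely, let $R$ be as in the theorem. The operator $Q_3$ of Lemma \ref{lem:Q3} commutes with the $N_a$ and with $G$, so it is a local charge of $H$. Consider its matrix element that moves a single magnon $P$ with label $x$ two sites to the right. Since $e$ preserves the number of each letter, only one term $-e_{j+1}e_j$ contributes. The amplitudes of $e$ for the two steps are off-diagonal matrix elements of $G$, namely $-\gamma t^P_x$ and $-\gamma t^P_{x+1}$. So the matrix element equals $-\gamma^2t^P_xt^P_{x+1}\neq0$. For an elementary charge it is zero. By Theorem \ref{thm:main} the couplings are equal.
\end{proof}

\begin{remark}
Only the sum $\sum_je_j$ is prescribed in Theorem \ref{thm:baxter}. So the conclusion is not affected by adding telescoping terms to the density $h$. In particular, for unequal couplings the generators $h_j$ of the dynamical Temperley--Lieb algebras of \cite{KPRRZ} admit no Baxterisation of the form $R_j(u)=1+uh_j+O(u^2)$.
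\end{remark}

\end{document}
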